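\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{quest}[theo]{Question}
\newtheorem{ex}[theo]{Example}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}
\title{A short proof of the degree bound for $e$-positive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zheng's theorem that a tree with a vertex of degree at least six is not $e$-positive. The proof writes down one partition of the number of vertices into nearly equal parts, and shows by a direct count that the tree cannot be cut into connected pieces of those sizes. The same count covers vertices of degree five and vertices of degree four with no adjacent leaf, and it applies to cut vertices of any connected graph. It therefore also proves Tom's strengthening of Zheng's theorem, with no use of a computer.
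\end{abstract}

\section{Introduction}

Stanley introduced the chromatic symmetric function $X_G$ of a graph $G$ in 1995 and asked when it is $e$-positive, meaning that its expansion in elementary symmetric functions has no negative coefficient \cite{S95}. Much of the work on this question was driven by the Stanley--Stembridge conjecture, now a theorem of Hikita \cite{Hikita}. For trees, $e$-positivity appears to be rare, and Dahlberg, She, and van Willigenburg proposed that any vertex of large degree prevents it.

\begin{conj}[Dahlberg, She, and van Willigenburg \cite{DSvW}]\label{conj: four}
An $e$-positive tree has maximum degree at most three.
\end{conj}

They proved a degree bound that is logarithmic in the number of vertices. Zheng replaced it with a constant.

\begin{theo}[Zheng {\cite[Theorems 3.10, 3.12, and 3.13]{Zheng}}]\label{th: Zheng}
If deleting some vertex of a connected graph $G$ leaves six or more components, then $G$ is missing a connected partition of some type and is not $e$-positive. In particular, this holds for spiders with six or more legs and for trees of maximum degree six or more.
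\end{theo}

Zheng's proof reduces the problem to spiders, shows that the leg lengths of a counterexample grow according to iterated square roots, and feeds these estimates into a further numerical test. Tom \cite[Theorem 1.5]{Tom} extended the theorem to five components, and to four components none of which is a single vertex. His proof treats four ranges of the parameters. One of them needs four separate estimates, valid when a certain parameter is at least $500$, and a computer check below that value.

Trees with a connected partition of every type have also been studied under the names \emph{decomposable} and \emph{arbitrarily vertex decomposable}. Hor\v{n}\'ak and Wo\'zniak \cite{HW} showed that their maximum degree is at most six. Barth and Fournier \cite{BF} lowered this to four and showed that each vertex of degree four has an adjacent leaf. By Wolfgang's criterion (Lemma~\ref{lm: Wolf} below), their theorem already implies the statements of Zheng and Tom for trees. We know \cite{HW} and \cite{BF} only through their statements, so our comparisons of method are with \cite{DSvW,Tom,Zheng}.

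In this paper we prove all of these degree bounds with one short count. It needs no reduction to spiders, no growth estimates, and no checking of small cases. The paper is organized as follows.

In Section~\ref{sec: bg} we fix notation and state three standard facts about symmetric functions.

In Section~\ref{sec: e-pos} we recall Wolfgang's criterion, with its proof, and then prove Theorem~\ref{th: main}, which names the missing partition explicitly. It has the following consequence.

\begin{theo*}
Suppose that deleting some vertex of a connected graph $G$ leaves either at least five components, or four components with at least two vertices each. Then $G$ is missing a connected partition of some type and is not $e$-positive.
\end{theo*}

Finally, in Section~\ref{sec: fin} we describe what remains of Conjecture~\ref{conj: four}.

\section{Background}\label{sec: bg}

We write $\mu\vdash n$ if $\mu$ is a partition of $n$, and $\ell(\mu)$ for its number of parts. Exponents denote repeated parts. All graphs are finite and simple.

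\begin{definition}
A \emph{connected partition} of a graph is a partition of its vertex set into \emph{blocks} that induce connected subgraphs. Its \emph{type} is the integer partition formed by the block sizes. An $n$-vertex graph is \emph{missing} the type $\mu\vdash n$ if none of its connected partitions has type $\mu$.
\end{definition}

The \emph{spider} $S(\lambda_1,\ldots,\lambda_d)$ is the tree formed by joining a new vertex to one end of each of $d$ disjoint paths, called \emph{legs}, with $\lambda_1,\ldots,\lambda_d$ vertices.

The missing types that we construct all have the following form.

\begin{definition}\label{def: beta}
For integers $1\le x\le n$, write
\[
n=tx+r \quad\text{with } 0\le r<x, \qquad\text{and let } s=\floor{r/t}.
\]
Let $\beta(n,x)\vdash n$ be obtained from $t$ parts equal to $x$ by distributing the remaining $r$ units among them as evenly as possible. The \emph{surplus} of a part, or of a block of that size, is the amount by which it exceeds $x$. Thus each surplus is $s$ or $s+1$, and the $t$ surpluses add up to $r$.
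\end{definition}

Next we turn to symmetric functions, for which our reference is \cite{Mac}. Let $e_k=\sum_{i_1<\cdots<i_k}x_{i_1}\cdots x_{i_k}$ and $p_k=\sum_i x_i^k$. The products $e_\mu=\prod_j e_{\mu_j}$ and $p_\mu=\prod_j p_{\mu_j}$ form two bases of the algebra of symmetric functions over $\mathbb{Q}$.

\begin{definition}[Stanley \cite{S95}]
The \emph{chromatic symmetric function} of $G=(V,E)$ is $X_G=\sum_\kappa\prod_{u\in V}x_{\kappa(u)}$, where $\kappa$ runs over the proper colorings of $G$ by positive integers. We call $G$ \emph{$e$-positive} if all coefficients of $X_G$ in the basis $\{e_\mu\}$ are nonnegative.
\end{definition}

The following facts are used only in the proof of Wolfgang's criterion. Here $G=(V,E)$ has $n$ vertices.
\begin{enumerate}
\item[(a)] $X_G=\sum_{F\subseteq E}(-1)^{|F|}p_{\mu(F)}$, where $\mu(F)$ lists the orders of the components of $(V,F)$ \cite[Theorem 2.5]{S95}.
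\item[(b)] The coefficient of $e_n$ in $X_G$ is the number of acyclic orientations of $G$ with exactly one sink \cite[Theorem 3.3]{S95}.
\item[(c)] $e_k=\sum_{\mu\vdash k}(-1)^{k-\ell(\mu)}z_\mu^{-1}p_\mu$, where each $z_\mu$ is a positive integer \cite[Section I.2]{Mac}.
\end{enumerate}

\section{An $e$-positivity condition for cut vertices}\label{sec: e-pos}

As in \cite{DSvW,Tom,Zheng}, the link between $e$-positivity and connected partitions is the following lemma. We include the known short argument, which appears for trees in \cite{Li}.

\begin{lemma}[Wolfgang {\cite[Proposition 1.3.3]{W97}}]\label{lm: Wolf}
A connected $e$-positive graph $G$ on $n$ vertices has a connected partition of each type $\mu\vdash n$.
\end{lemma}

\begin{proof}
List the vertices in order of distance from a fixed vertex, and direct each edge toward its earlier end. This orientation is acyclic and has one sink, so by (b) the coefficient of $e_n$ in $X_G$ is positive. By (c), the coefficient of $p_\mu$ in any $e_\nu$ with $\nu\vdash n$ is zero or has sign $(-1)^{n-\ell(\mu)}$, and it is nonzero for $\nu=(n)$. Since $G$ is $e$-positive, these contributions cannot cancel, and $p_\mu$ occurs in $X_G$. By (a), we have $\mu=\mu(F)$ for some $F\subseteq E$. The components of $(V,F)$ give the required connected partition.
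\end{proof}

We now come to the main theorem. The idea is to choose $x$ so that $q$ blocks of size $x$ just fail to fit in the second largest component. Then some $q$ blocks must cover that component together with all the smaller ones, so they need a large surplus. The surplus is spread evenly, so the other blocks have a large surplus too, and the total becomes too large.

\begin{theo}\label{th: main}
Let $v$ be a vertex of a connected $n$-vertex graph $G$. Let the components of $G-v$ have vertex sets $H_1,\ldots,H_d$ of sizes $\lambda_1\ge\cdots\ge\lambda_d$, and suppose that $d\ge4$ and $\lambda_4+\cdots+\lambda_d\ge2$. Put
\[
b=\lambda_2,\qquad m=\lambda_3,\qquad q=\floor{b/m},\qquad
x=\begin{cases} m+1 & \text{if } 2q>m,\\ \floor{b/q}+1 & \text{if } 2q\le m.\end{cases}
\]
Then $G$ is missing a connected partition of type $\beta(n,x)$.
\end{theo}

\begin{proof}
Let $C=\{v\}\cup H_3\cup\cdots\cup H_d$. Then $|C|\ge m+3$ and $n\ge 2b+m+3$. Note also that $q\ge1$ and $m<x\le n$. Let $t,r,s$ be as in Definition~\ref{def: beta}, and suppose that $G$ has a connected partition of type $\beta(n,x)$. A block that avoids $v$ lies inside a single $H_i$, and it has more than $m$ vertices, so $i\le 2$. Hence the block of $v$ contains all of $C$.

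First suppose that $2q>m$. Then $n>2qm\ge m(m+1)=mx$, so $t\ge m\ge r$ and every surplus is at most $1$. Every block therefore has at most $m+2$ vertices, and none can contain $C$.

Now suppose that $2q\le m$. The choice of $x$ gives
\[
b<qx\le b+q.
\]
In particular $n\ge 2b+2q\ge 2qx$, so $t\ge 2q$. As $qx>b$, at most $q-1$ blocks lie inside $H_2$. Together with the block of $v$, they cover $H_2\cup C$. Adding other blocks if necessary, we obtain exactly $q$ blocks that contain at least $b+m+3$ vertices. Their total surplus is at least $b+m+3-qx\ge m+3-q$. It is also at most $q(s+1)$, so
\begin{equation}\label{eq: one}
q(s+2)\ge m+3.
\end{equation}
Since $2q\le m$, this forces $s\ge1$. There are $t-q\ge q$ other blocks, each with surplus at least $s$, and therefore
\begin{equation}\label{eq: two}
r\ \ge\ (m+3-q)+qs\ =\ m+3+q(s-1)\ \ge\ m+s+2.
\end{equation}
Using \eqref{eq: two} and then \eqref{eq: one}, we find
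\[
b\ \ge\ q(x-1)\ \ge\ qr\ \ge\ qm+q(s+2)\ >\ (q+1)m,
\]
which contradicts $q=\floor{b/m}$.
\end{proof}

Several ingredients of this proof come from earlier work. Dahlberg, She, and van Willigenburg \cite{DSvW} used nearly equal parts that are too large to fit in the short legs of a spider. The first case above is an instance of their test, and it corresponds to Tom's use of the two-coin Frobenius problem \cite[Section 3]{Tom}. The partition in the second case, and the idea of covering $H_2\cup C$ by $q$ blocks, are from Zheng's test \cite[Theorem 3.6]{Zheng}. Tom uses the same covering idea, and both authors make choices of $q$ similar to ours.

The difference lies in how the $q$ blocks are estimated. Zheng and Tom bound each block by the largest part, which can lose almost $q$ vertices. Inequality~\eqref{eq: two} instead plays the total surplus of these blocks against that of the others. This is what allows one choice of $q$ to work throughout the second case.

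\begin{ex}
The spider $S(63,55,10,1,1)$ has $n=131$, $q=5$, and $x=12$, so the missing type is $(14,13^9)$. Indeed, five blocks would have to cover $55+13=68$ vertices, while the five largest parts add up to $66$. The cruder bound $5\cdot14=70$ would give no contradiction.
\end{ex}

The theorems of Zheng and Tom follow at once.

\begin{coro}\label{cor: cut}
Suppose that deleting some vertex of a connected graph $G$ leaves either at least five components, or four components with at least two vertices each. Then $G$ is missing a connected partition of some type and is not $e$-positive.
\end{coro}

\begin{proof}
In both situations $\lambda_4+\cdots+\lambda_d\ge2$, so Theorem~\ref{th: main} and Lemma~\ref{lm: Wolf} apply.
\end{proof}

\begin{coro}\label{cor: trees}
If a tree has a vertex of degree at least five, or a vertex of degree four with no adjacent leaf, then it is missing a connected partition of some type and is not $e$-positive. In particular, this holds for spiders with five or more legs.
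\end{coro}

\begin{proof}
Deleting a vertex of degree $d$ from a tree leaves $d$ components, and those with one vertex are the adjacent leaves. Now apply Corollary~\ref{cor: cut}.
\end{proof}

These corollaries contain Theorem~\ref{th: Zheng}. The hypothesis that $G$ is connected is implicit in \cite{Zheng} and cannot be dropped. For example, a three-vertex path together with four isolated vertices is $e$-positive, and deleting the middle of the path leaves six components. The hypothesis $\lambda_4+\cdots+\lambda_d\ge2$ in Theorem~\ref{th: main} is also needed, since $S(6,4,1,1)$ has a connected partition of every type \cite{DSvW}.

\section{Further Avenues}\label{sec: fin}

By Corollary~\ref{cor: trees}, a counterexample to Conjecture~\ref{conj: four} must have maximum degree four, with a leaf adjacent to each vertex of that degree. Tom \cite{Tom} showed that no spider is a counterexample, and Li \cite{Li} checked all trees with at most $21$ vertices. Missing partitions alone cannot settle the remaining case, because $S(6k,6k-2,1,1)$ has a connected partition of every type for all $k\ge1$ \cite{Tom}. It therefore seems useful to locate the negative coefficients themselves.

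The proof of Lemma~\ref{lm: Wolf} shows that if a connected graph $G$ is missing the type $\mu$, then some $e_\nu$ has a negative coefficient in $X_G$, where $\nu$ is obtained by merging parts of $\mu$. Since Theorem~\ref{th: main} gives $\mu$ explicitly, we ask the following.

\begin{quest}
For a tree satisfying the hypotheses of Theorem~\ref{th: main}, can such a partition $\nu$ be chosen using only $\lambda_1,\ldots,\lambda_d$? If so, does a similar choice work when $d=4$ and $\lambda_4=1$?
\end{quest}

\end{document}
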